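# Collective oscillations of a trapped Bose–Einstein condensate in a random potential of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the small oscillations of a harmonically trapped condensate that covers many grains of a random potential. Starting from the Gross–Pitaevskii equation, we prove that the linear response converges, for almost every realization, to that of a deterministic wave equation. The disorder may have any strength and any ratio of correlation length to healing length, and part of the cloud may be insulating. We then obtain the leading frequency shifts at large chemical potential $\mu$. In a one-dimensional waveguide the insulating edges raise the frequency of the $k$th mode by the fraction $(2k+1)gn_c/4\mu$, where $n_c$ is the critical density for superfluidity. This effect is absent in a periodic lattice. In a strongly elongated three-dimensional cloud the dipole and quadrupole shifts are negative, scale as $\mu^{-2}\ln\mu$, and stand in the ratio $3:7$.

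## I. Introduction

Collective frequencies are a precise probe of disordered condensates [1]. Modugno [2] computed the dipole and quadrupole shifts with sum rules, to first order in the random potential. He found that they vary from sample to sample, with no fixed relation in sign or size. Albert *et al.* [3] obtained the variance of the dipole shift at the same order.

For large clouds, Falco, Pelster and Graham [4] assumed a two-fluid wave equation and inserted second-order bulk coefficients [5]. They restricted the correlation length to be shorter than the healing length. They also neglected the edge of the cloud, where the disorder is never weak. Geier *et al.* [6] asked whether hydrodynamics survives at strong disorder. Their simulations in a two-dimensional box support it over a wide range, but show deviations for the strongest potentials.

The homogenization of prescribed stationary coefficients is well developed [7], often under moment conditions on their inverses [8]. Here the coefficient is the condensate density. It solves a nonlinear equation, is not stationary in the trap, and can have an inverse of infinite mean. The last property is the mechanism of the mean-field Bose glass [9].

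We show that the hydrodynamic equation is the exact limit of the trapped Bogoliubov dynamics at every disorder strength. The form of this equation is known [4,10]. To our knowledge, its derivation and the resulting shift laws are new. In one dimension, the edge neglected in bulk expansions produces the dominant shift, with the sign opposite to the bulk effect.

Section II defines the model, and Sec. III proves the limit theorem. Section IV derives the shifts, and Sec. V discusses their scope. Estimates for the random potentials are collected in the Appendix.

## II. Description of the system

In units $\hbar=m=g=1$ and in dimension $d\le3$, consider

$$
i\partial_t\Psi=\left[-\tfrac12\Delta+V(x)+U(\varepsilon x)+|\Psi|^2\right]\Psi,\qquad U(X)=\tfrac12\sum_j\omega_j^2X_j^2 . \tag{1}
$$

We let $\varepsilon\to0$ at fixed disorder and fixed chemical potential $\mu$. This is the Thomas–Fermi limit of a large cloud. We assume:

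**(A)** $V$ is continuous, stationary and ergodic, $\mathbb EV=0$, and $\sup_{|x|\le1}|V|$ has finite moments of all orders.

Put $V_0^2=\mathbb EV^2$. Assumption (A) covers the red speckle, blue speckle and Gaussian potentials of Ref. [2], and its lattice with a uniformly random offset.

Let $E_0\ge-\infty$ be the almost sure bottom of the spectrum of $-\frac12\Delta+V$, and take $\mu>E_0$. Almost surely $V$ grows at most linearly. For small $\varepsilon$, Eq. (1) therefore has a positive, rapidly decaying ground state $\psi_\varepsilon$, with density $n_\varepsilon$. We drop the subscript when no confusion can arise.

We write $X=\varepsilon x$, and use $\nabla$ and $D=\nabla/\varepsilon$ for the gradients in $x$ and $X$. Further,

$$
\nu(X)=\mu-U(X),\qquad \Omega=\{\nu>E_0\},\qquad \langle Y\rangle=\int Y\,dX .
$$

A subscript on $\langle\cdot\rangle$ restricts the integral.

**Bulk coefficients.** Without the trap, the ground state at constant chemical potential $\nu$ in a hard-walled ball increases with the ball and with $\nu-V$, by the standard comparison principle [11]. Lemma 1 below bounds it locally. Its infinite-volume limit is thus a stationary $C^1$ solution. The density $n_\nu$ increases with $\nu$ and is positive exactly when $\nu>E_0$. Let $\bar n(\nu)=\mathbb En_\nu$.

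Let $\mathcal S$ be the class of stationary functionals of $V$ that are bounded and have bounded gradient. Define

$$
\kappa(\nu)=\sup_{u\in\mathcal S}\mathbb E\left[2n_\nu u-n_\nu^2u^2-\tfrac14n_\nu|\nabla u|^2\right],\qquad
e\cdot\rho(\nu)e=\inf_{\phi\in\mathcal S}\mathbb E\left[n_\nu|e+\nabla\phi|^2\right]. \tag{2}
$$

For $\nu>E_0$ we have $\bar n^2/\mathbb En_\nu^2\le\kappa\le1$, and we will prove $\kappa=d\bar n/d\nu$. The superfluid density $\rho$ is a nondecreasing matrix function with $0\le\rho\le\bar n$. For $V=V(z)$ it reduces to Leggett's formula [12],

$$
\rho_\perp=\bar n,\qquad \rho_z=1/\mathbb E[1/n_\nu], \tag{3}
$$

and $\rho_z$ can vanish at positive density.

Let $A=-\kappa^{-1}D\cdot\rho D$ be the operator on $L^2(\kappa\,dX)$ obtained by closing the form

$$
\mathfrak a[\theta]=\int D\theta\cdot\rho D\theta\,dX,\qquad \theta\in C_c^\infty(\mathbb R^d),
$$

with coefficients evaluated at $\nu(X)$. The form is closable. Indeed, $\kappa$ is locally bounded below in $\Omega$. The range of $\rho$ changes at finitely many values of $\nu$, and between them $\rho$ is locally comparable to a constant projector.

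## III. Collective excitations

Prepare the ground state at chemical potential $\mu$ with an extra potential $-\eta F(X)$, and then remove that potential. Let $\eta C_\varepsilon(t)$ be the change of $\langle F|\Psi|^2\rangle$ at time $t/\varepsilon$ in the linearized theory. The choice $F=Z$, the axial component of $X$, describes a displaced trap. Quadratic $F$ describes a change of trap frequency.

**Theorem 1.** *Assume (A), and let $F$ be continuous and polynomially bounded. Almost surely, and uniformly on bounded time intervals,*

$$
C_\varepsilon(t)\longrightarrow C(t)=\int\kappa\,F\cos(t\sqrt A)F\,dX . \tag{4}
$$

For the dipole mode, $\partial_Z\bar n=-\omega_z^2Z\kappa$ gives

$$
-\frac{C''(0)}{C(0)}=\omega_z^2\,\frac{\int\rho_{zz}\,dX}{\int\bar n\,dX}. \tag{5}
$$

The mean square frequency of the macroscopic motion thus measures the superfluid fraction of the cloud at any disorder strength.

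The rest of this section proves Theorem 1. We use the ergodic theorem in the form [7]: if $Y$ is stationary and integrable, then $Y(X/\varepsilon)\to\mathbb EY$ weakly in $L^1_{\rm loc}$, almost surely. By separability, a countable subset of $\mathcal S$ suffices in Eq. (2) for all $\nu$. Only countably many stationary fields are needed below, and we fix a realization that is typical for all of them.

### A. Variational approach

Write $\Psi=e^{-i\mu t}(\psi+a+ib)$. The linearized equations are $\dot a=L_-b$ and $\dot b=-L_+a$, where

$$
L_-=-\tfrac12\Delta+V-\nu+n,\qquad L_+=L_-+2n .
$$

Since $L_-\psi=0$,

$$
(\phi\psi,L_-\phi\psi)=\tfrac12\int n|\nabla\phi|^2dx . \tag{6}
$$

The initial data are $a=\eta L_+^{-1}F\psi$ and $b=0$. Set $y=L_+^{-1/2}F\psi$ and $\mathcal K=\varepsilon^{-2}L_+^{1/2}L_-L_+^{1/2}$. Then

$$
C_\varepsilon(t)=2\varepsilon^d\big(y,\cos(t\sqrt{\mathcal K})y\big)=\int\cos\omega t\,d\sigma_\varepsilon(\omega)
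$$

for a positive measure $\sigma_\varepsilon$. Its mass is the static response $M[F]$, where

$$
M[f]=2\varepsilon^d(f\psi,L_+^{-1}f\psi)=\sup_u\left\langle2nfu-n^2u^2-\tfrac14n|\nabla u|^2\right\rangle\le\langle f^2\rangle . \tag{7}
$$

Trial functions may be taken Lipschitz and compactly supported.

For $s>0$, the spectral theorem gives

$$
\big(y,\mathcal K(\mathcal K+s^2)^{-1}y\big)=\min_{y'}\left\{\|y-y'\|^2+s^{-2}(y',\mathcal Ky')\right\}.
$$

Substituting $y'=L_+^{-1/2}\theta\psi$ yields the exact formula

$$
\chi_\varepsilon(s)\equiv\int\frac{\omega^2\,d\sigma_\varepsilon}{\omega^2+s^2}=\inf_\theta\left\{M[F-\theta]+s^{-2}\langle n|D\theta|^2\rangle\right\}. \tag{8}
$$

It suffices to prove

$$
M[F]\to\int\kappa F^2,\qquad
\chi_\varepsilon(s)\to\chi_0(s)\equiv\inf_\theta\left\{\int\kappa(F-\theta)^2+s^{-2}\mathfrak a[\theta]\right\}. \tag{9}
$$

Convergence of the masses and of the Stieltjes transforms implies weak convergence of $\sigma_\varepsilon$, and hence Eq. (4).

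### B. Comparison with the bulk state

We begin with two deterministic estimates of Agmon type [13].

**Lemma 1.** *Suppose $-\frac12\Delta+V-\nu\ge4\delta-B$ as forms, with $\delta>0$ and a function $B\ge0$. If $f>0$ and $|\nabla f|^2\le\delta f^2$, then*

$$
\langle f^2(6\delta n+n^2)\rangle\le\langle f^2B^2\rangle,\qquad M[h]\le\delta^{-2}\langle f^2B^2\rangle\quad\text{for }|h|\le f .
$$

*Proof.* Equation (6) gives $\langle(4\delta-B+n)n\phi^2\rangle\le\frac12\langle n|\nabla\phi|^2\rangle$. The choice $\phi=f$, with $2Bn\le B^2+n^2$, proves the first bound.

Next take $\phi^2=f\sqrt{u^2+f^2}$. Then $f|u|\le\phi^2\le f|u|+f^2$ and $|\nabla\phi|\le\sqrt\delta\,\phi+\frac12|\nabla u|$. Using the first bound,

$$
3\delta\langle nf|u|\rangle\le\left\langle\tfrac14n|\nabla u|^2+Bn\phi^2\right\rangle\le\left\langle\tfrac14n|\nabla u|^2+n^2u^2\right\rangle+\tfrac54\langle f^2B^2\rangle .
$$

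Thus $M[3\delta h/2]\le\frac54\langle f^2B^2\rangle$. ∎

The proof also applies in a ball. With $\delta=1$, $B=(4+\nu-V)_+$ and $f=e^{-|x|}$, it gives the local bound used in Sec. II, and $\mathbb En_\nu^2\le\mathbb E(4+\nu-V)_+^2$. The latter decays faster than any power as $\nu\to-\infty$.

Lemma 1 lets us discard everything outside a large compact subset of $\Omega$:

- For $|X|>L$, use the same $B$ and $f\propto L^{-1}(1+|X|^2)^p$. For every $q$ we have $B^2\le C_q(1+|V|)^{2+q}(1+|X|^2)^{-q}$, so the contribution is $O(L^{-2})$.
- If $E_0>-\infty$, treat a bounded part of $\{\nu<E_0-5\delta\}$ with $B=(4\delta+\nu-E_0)_+$. Choose a smooth $f(X)$ that is arbitrarily small on the support of $B$.
- In the remaining thin layer around $\partial\Omega$, use $M[h]\le\langle h^2\rangle$.

The same steps show that the discarded region contains little mass. Since $M^{1/2}$ is a seminorm controlling $C_\varepsilon(t)$ at all times, we may assume $F\in C_c^\infty(\Omega)$.

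**Lemma 2.** *Let $\psi_1,\psi_2>0$ solve $(-\frac12\Delta+V-\nu_i+n_i)\psi_i=0$, with $n_i=\psi_i^2$, near the support of a cutoff $\zeta\ge0$. Suppose $\nu_2-\nu_1\ge\delta>0$ there. For $v=\ln(\psi_1/\psi_2)$,*

$$
\int_{v>0}\zeta^4n_1\left[\tfrac12|\nabla v|^2+\delta+2(n_1-n_2)\right]dx\le\frac{16}\delta\int n_1|\nabla\zeta|^4dx . \tag{10}
$$

*Proof.* The two equations imply

$$
\nabla\cdot(n_1\nabla v)=n_1\left[|\nabla v|^2+2(\nu_2-\nu_1)+2(n_1-n_2)\right].
$$

Multiply by $\zeta^4\Theta(v)$, where $\Theta$ is a nondecreasing approximation of the indicator of $v>0$. Integrate by parts and drop the term containing $\Theta'$, which has the favorable sign. Conclude with

$$
4\zeta^3|\nabla\zeta||\nabla v|\le\tfrac12\zeta^4|\nabla v|^2+\delta\zeta^4+16|\nabla\zeta|^4/\delta .\qquad∎
$$

The potential does not appear in Eq. (10). This is why the disorder strength is unrestricted.

Let $Q\subset\Omega$ be a closed cube or ball in the variable $X$. Choose $E_0<\nu_-<\min_Q\nu$ and $\nu_+>\max_Q\nu$, and call the corresponding bulk densities $n_\pm$. Apply Lemma 2 to the pairs $(n_-,n_\varepsilon)$ and $(n_\varepsilon,n_+)$ with $\zeta=\zeta(X)$. In the normalization $\langle\cdot\rangle$ its right side is $O(\varepsilon^4)$, so

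$$
\limsup\langle(n_\varepsilon-n_-)^2\rangle_Q\le|Q|\,\mathbb E(n_+-n_-)^2 . \tag{11}
$$

Cover a compact subset of $\Omega$ by a grid of side $r$, with $\nu_+-\nu_-=O(r)$ in each cube. The sum $e_r$ of the right sides of Eq. (11) tends to zero with $r$. This holds because $\mathbb E(n_+-n_-)^2\le\mathbb En_+^2-\mathbb En_-^2$, and a monotone function has only countably many jumps.

Closeness of densities does not control weak links. For this we use the gradient term in Eq. (10). Given uniformly bounded, locally Lipschitz functions $h_\varepsilon$, put

$$
\tilde h_\varepsilon=(1-v_+/\beta)_+\,h_\varepsilon,\qquad v=\tfrac12\ln(n_-/n_\varepsilon),\qquad\beta=\varepsilon^{1/3}.
$$

Where the prefactor is nonzero, $n_-\le e^{2\beta}n_\varepsilon$. Young's inequality with parameter $\beta$ bounds the cost of differentiating the prefactor by $O(\beta^{-3}\varepsilon^4)$. Hence

$$
\langle n_-|\nabla\tilde h_\varepsilon|^2\rangle_Q\le(1+o(1))\langle n_\varepsilon|\nabla h_\varepsilon|^2\rangle_Q+O(\varepsilon^3). \tag{12}
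$$

The error is smaller than the energy of a macroscopic phase gradient, which is of order $\varepsilon^2$. Moreover, $\tilde h_\varepsilon=h_\varepsilon$ outside $\{v>0\}$. This set has vanishing measure in $Q$, since its $n_-$-weighted measure vanishes and $n_-$ is positive and stationary.

Call $h_\varepsilon$ *slow* if it is uniformly bounded and $\langle n_\varepsilon|\nabla h_\varepsilon|^2\rangle\to0$.

**Lemma 3.** *Let $h_\varepsilon$ be slow and converge weakly to $h(X)$. For $G\in C_c(\Omega)$ and stationary integrable $Y$, we have $\langle Gh_\varepsilon Y\rangle\to\mathbb EY\int Gh$. If $Y$ is bounded and $p=1,2$, then also*

$$
\langle Gh_\varepsilon Yn_\varepsilon^p\rangle\to\int Gh\;\mathbb E\big[Yn_{\nu(X)}^p\big]\,dX .
$$

*Proof.* Fix $\ell$. The field $n_-$ exceeds a small constant on the ball of radius $\ell$ about $x$, except for an arbitrarily small fraction of points $x$. Equation (12) then shows that $h_\varepsilon(x+x')-h_\varepsilon(x)\to0$ in measure for $|x'|\le\ell$.

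By uniform integrability, we may therefore replace $Y$ by its mean over a ball of radius $\ell$. That mean tends to $\mathbb EY$ in $L^1$ as $\ell\to\infty$. For the second statement, apply the first to $Yn_-^p$ in each cube, and use Eq. (11) with $e_r\to0$. ∎

### C. Static response

*Lower bound.* Let $h_\varepsilon\rightharpoonup h$ be slow, and suppose $f_\varepsilon h_\varepsilon\ge h_\varepsilon^2$. Insert in Eq. (7)

$$
u=h_\varepsilon w,\qquad w=\sum_kG_k(X)u_k(x),
$$

where the sum is finite, $0\le G_k\in C_c^\infty(\Omega)$ and $0\le u_k\in\mathcal S$. Along a subsequence, $h_\varepsilon^2\rightharpoonup h_2\ge h^2$. Lemma 3 gives

$$
\liminf M[f_\varepsilon]\ge\int h_2\,\mathbb E\left[2n_\nu w-n_\nu^2w^2-\tfrac14n_\nu|\nabla_xw|^2\right]dX .
$$

Nonnegative trial fields suffice in Eq. (2), since $u$ can be replaced by $|u|$. Let each $G_k$ approximate the indicator of a set on which $u_k$ is nearly optimal. We obtain

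$$
\liminf M[f_\varepsilon]\ge\int\kappa h^2 . \tag{13}
$$

In particular, $\liminf M[f]\ge\int\kappa f^2$ for $f\in C_c^\infty(\Omega)$.

*Upper bound.* Write

$$
\langle f^2\rangle-M[f]=\inf_u\left\langle(f-nu)^2+\tfrac14n|\nabla u|^2\right\rangle . \tag{14}
$$

Truncating a near minimizer at $\pm K$ costs at most $4\langle f^2\mathbf 1_{Kn<|f|}\rangle$. This is small for large $K$, because $n_\varepsilon\ge n_-$ outside a set of vanishing measure. By Eqs. (11) and (12), we can then replace $(n_\varepsilon,u)$ by $(n_-,\tilde u)$ in each cube. The total limiting error is at most $C_K\sqrt{e_r}$.

We now use the duality method of homogenization theory [7]. Project $(1,0)$ in mean square onto the closure of $\{(n_-u,-\frac12\sqrt{n_-}\nabla u):u\in\mathcal S\}$, and call the remainder $(q,2J/\sqrt{n_-})$. Orthogonality, tested against mollified bounded stationary fields, gives $\nabla\cdot J+n_-q=0$ in distributions. Also,

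$$
\mathbb Eq=\mathbb E\left[q^2+4|J|^2/n_-\right]=1-\kappa(\nu_-).
$$

For $G\in C_c^\infty(\operatorname{int}Q)$, the integrand of Eq. (14), after the replacement, is at least

$$
2G\left[q(f-n_-\tilde u)+J\cdot\nabla\tilde u\right]-G^2\left(q^2+4|J|^2/n_-\right).
$$

The terms containing $\tilde u$ integrate to $-2\varepsilon\langle\tilde uJ\cdot DG\rangle\to0$. The others tend to $(1-\kappa(\nu_-))\int(2Gf-G^2)$.

Letting $G\to f$ bounds $\limsup M[f]$ by $\sum_Q\kappa(\nu_-)\int_Qf^2$, up to the errors above. Choose $\nu_-$ in $(\min_Q\nu-r,\min_Q\nu)$ so that $\kappa(\nu_-)$ does not exceed its mean over that interval. Let $r\to0$, using Lebesgue's differentiation theorem, and then let $K\to\infty$.

This proves the first limit in Eq. (9). By Lemma 1 it extends to all continuous, polynomially bounded functions.

Finally, $\partial_\mu\langle Gn_\varepsilon\rangle$ is the bilinear form $M[G,1]$. Integrate this identity over $\mu$ and pass to the limit, using Lemma 1 for domination and Lemma 3 for the density. Since $G\in C_c(\mathbb R^d)$ is arbitrary, $\bar n$ is Lipschitz and $\bar n'=\kappa$ almost everywhere.

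### D. Dynamic response

*Upper bound.* For $\theta\in C_c^\infty$, insert $\theta(X)+\varepsilon\sum_kG_k(X)\phi_k(x)$ in Eq. (8), with $G_k\in C_c^\infty(\Omega)$ and $\phi_k\in\mathcal S$. The first term tends to $\int\kappa(F-\theta)^2$. By Lemma 3, the gradient energy tends to

$$
\int\mathbb E\Big[n_\nu\big|D\theta+\sum_kG_k\nabla\phi_k\big|^2\Big]dX .
$$

Optimizing as before makes this arbitrarily close to $\mathfrak a[\theta]$. Hence $\limsup\chi_\varepsilon\le\chi_0$.

*Lower bound.* Let $\theta_\varepsilon$ be near minimizers, and let $\vartheta_\varepsilon$ be their truncations at $\pm\|F\|_\infty$. The energies $\langle n|D\vartheta_\varepsilon|^2\rangle$ are bounded, so $\vartheta_\varepsilon$ is slow. Along a subsequence, $\vartheta_\varepsilon\rightharpoonup\theta$, and $n|D\vartheta_\varepsilon|^2dX$ converges vaguely to a measure $\mathfrak m$. Since $(F-\theta_\varepsilon)(F-\vartheta_\varepsilon)\ge(F-\vartheta_\varepsilon)^2$, Eq. (13) gives

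$$
\liminf\chi_\varepsilon\ge\int\kappa(F-\theta)^2+s^{-2}\,\mathfrak m(\mathbb R^d). \tag{15}
$$

Fix a closed ball $Q\subset\Omega$ and put $\rho_-=\rho(\nu_-)$. Orthogonal projection in the second problem of Eq. (2) yields a stationary matrix field $j$. Its columns are divergence free, $\mathbb Ej=\rho_-$, and $\mathbb E[|je|^2/n_-]=e\cdot\rho_-e$. For a smooth vector field $G$ supported inside $Q$,

$$
\langle n_-|D\tilde\vartheta_\varepsilon|^2\rangle_Q\ge\left\langle2(jG)\cdot D\tilde\vartheta_\varepsilon-|jG|^2/n_-\right\rangle\longrightarrow-\int\left[2\theta\,D\cdot(\rho_-G)+G\cdot\rho_-G\right].
$$

Here we integrated by parts and used Lemma 3. Together with Eq. (12), this shows that the distribution $\rho_-^{1/2}D\theta$ is square integrable and

$$
\int_QD\theta\cdot\rho(\nu_-)D\theta\le\mathfrak m(Q). \tag{16}
$$

It remains to approximate $\theta$ by admissible functions. For $\lambda<1$, let $\theta_{\lambda,r}(X)$ be the mean of $\theta$ over the ball $Q_X$ of radius $r$ centered at $\lambda X$. This function is bounded and Lipschitz, so it lies in the form domain of $A$.

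Since $\sqrt U$ is a norm, $\nu(X)<\min_{Q_X}\nu$ whenever $|X|>C_\lambda r$. Monotonicity of $\rho$, Jensen's inequality and Eq. (16) then give

$$
D\theta_{\lambda,r}\cdot\rho(\nu(X))D\theta_{\lambda,r}\le\lambda^2\,\mathfrak m(Q_X)/|Q_X| .
$$

The right side integrates to $\lambda^{2-d}\mathfrak m(\mathbb R^d)$.

Near the origin, choose $\nu_1<\mu$ such that the range of $\rho$ is constant on $[\nu_1,\mu)$. On that interval $\rho\le C\rho(\nu_1)$. By Eq. (16), the region $|X|\le C_\lambda r$ therefore contributes $o(1)$ as $r\to0$.

Letting $r\to0$ and then $\lambda\to1$, we have $\theta_{\lambda,r}\to\theta$ in $L^2(\kappa\,dX)$. The right side of Eq. (15) is thus at least $\chi_0$. This completes the proof of Theorem 1. ∎

## IV. Frequency shifts

We now evaluate the limiting response $C(t)$ for axial disorder as $\mu\to\infty$. The disorder is then weak at the center but remains strong at the edge. We add an assumption, again satisfied by all the potentials of Ref. [2]:

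**(B)** $V=V(z)$, and there are $\tau,C>0$ such that $\mathbb E\exp(\tau\int_0^LV_+dz)\le e^{C(1+L)}$ for all $L>0$.

**Lemma 4** (proved in the Appendix). *Under (A) and (B), as $\nu\to\infty$,*

$$
\bar n-\nu=o(\nu^{-1}),\qquad1-\kappa=o(\nu^{-2}),\qquad\bar n-\rho_z=\frac{V_0^2+o(1)}{\nu}. \tag{17}
$$

The last coefficient agrees with second-order perturbation theory [5]. The next lemma turns a Rayleigh quotient into a frequency with a controlled error. Norms now refer to $L^2(\kappa\,dX)$.

**Lemma 5.** *Let $\|\theta\|=1$, $\bar\omega^2=\mathfrak a[\theta]$ and $\omega_0>0$. Suppose the residual satisfies*

$$
|\mathfrak a(\theta,v)-\omega_0^2(\theta,v)|^2\le\mathcal R\left(\|v\|^2+\mathfrak a[v]\right)
$$

*for all $v\in C_c^\infty$. Then $|(\theta,\cos(t\sqrt A)\theta)-\cos\bar\omega t|\le C_{\omega_0}(1+t^2)\mathcal R$.*

*Proof.* Put $W(\omega)=(\omega^2-\omega_0^2)^2/(1+\omega^2)$. The hypothesis bounds the spectral average of $W$ by $\mathcal R$. With $v=\theta$ it also gives $W(\bar\omega)\le\mathcal R$. As a function of $\omega^2$, $\cos\omega t$ differs from its tangent at $\omega_0^2$ by at most $C(1+t^2)W(\omega)$. The spectral average of this tangent equals its value at $\bar\omega^2$. ∎

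### A. Condensate in a waveguide

For $d=1$, the clean modes are the Legendre polynomials $P_k(Z/R)$, with $R=\sqrt{2\mu}/\omega_z$ and $\omega_k^2=k(k+1)\omega_z^2/2$ [14]. Define the critical point of the bulk gas by

$$
\nu_c=\inf\{\nu:\rho(\nu)>0\},\qquad n_c=\bar n(\nu_c),
$$

with $n_c=0$ if $\nu_c=-\infty$.

**Theorem 2.** *Assume (A), (B) and $d=1$. For $F=P_k(Z/R)$ with $k\ge1$, as $\mu\to\infty$,*

$$
\frac{C(t)}{C(0)}=p_k+(1-p_k)\cos\!\left[\omega_k\left(1+\frac{p_k}2\right)t\right]+(1+t^2)\,o(\mu^{-1}),\qquad p_k=\frac{(2k+1)n_c}{2\mu}. \tag{18}
$$

*Proof.* Set $\omega_z=1$, $\xi=Z/R$ and $P=P_k$, so that $\nu=\mu(1-\xi^2)$. Up to a common factor, the squared norm is $\int\kappa\theta^2d\xi$ and the form is $\int w\theta'^2d\xi$, with $w=\rho/2\mu$.

Functions supported where $\nu<\nu_c$ lie in the kernel of $A$. The response therefore splits into a frozen part and a part from the core $\{\nu>\nu_c\}$.

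Near each edge, $|d\xi|=|d\nu|/(2\mu|\xi|)$ and $P^2\to1$. By $\kappa=\bar n'$ and Eq. (17),

$$
\int_{-\infty}^{\nu_c}\kappa\,d\nu=n_c,\qquad\int\left(\kappa\mathbf 1_{\nu>\nu_c}-\mathbf 1_{\nu>0}\right)d\nu=-n_c .
$$

For $|\xi|<1/2$, we have $\kappa-1=o(\mu^{-2})$. Dominated convergence in the remaining region gives

$$
\int_{\nu<\nu_c}\kappa P^2d\xi=\frac{n_c}\mu+o(\mu^{-1}),\qquad
\int_{\nu>\nu_c}\kappa P^2d\xi=\frac2{2k+1}-\frac{n_c}\mu+o(\mu^{-1}).
$$

The function $\rho-\max(\nu,0)$ is bounded, vanishes at $+\infty$, and decays rapidly at $-\infty$. Hence

$$
\int wP'^2d\xi=\frac{2\omega_k^2}{2k+1}+o(\mu^{-1}).
$$

Up to $o(\mu^{-1})$, the frozen fraction is thus $p_k$, and the Rayleigh quotient of the core is $\omega_k^2(1+p_k)$.

To bound the residual, fix $\eta>0$ and choose $\nu_1>\nu_c$ with $\bar n(\nu_1)-n_c\le\eta$. By the Cauchy–Schwarz inequality, the layer $\nu_c<\nu\le\nu_1$ contributes at most $C\eta/\mu+o(\mu^{-1})$ to $\mathcal R$.

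On $I=\{\nu>\nu_1\}=(-\xi_1,\xi_1)$, let $c=O(\mu^{-1})$ be the $\kappa$-weighted mean of $P$. The flux

$$
j(\xi)=-\omega_k^2\int_{-\xi_1}^{\xi}\kappa\,(P-c)\,d\xi'
$$

vanishes at both ends. The residual on $I$ is therefore

$$
\int_I(wP'-j)v'\,d\xi-\omega_k^2c\int_I\kappa v\,d\xi .
$$

Legendre's equation and Eq. (17) give $wP'-j=O(\mu^{-1})$ uniformly. Also, $\rho\ge c_\eta(1+|\nu|)$ on $I$, so $\int_Id\xi/w=O(\ln\mu)$. This part contributes $O(\mu^{-2}\ln\mu)$.

Since $\eta$ is arbitrary, $\mathcal R=o(\mu^{-1})$, and Lemma 5 applies. ∎

No information on how $\rho$ vanishes at $\nu_c$ was needed. Restoring $g$, the dipole and quadrupole (breathing) shifts are

$$
\frac{\Delta\omega_D}{\omega_D}=\frac34\,\frac{gn_c}\mu,\qquad\frac{\Delta\omega_Q}{\omega_Q}=\frac54\,\frac{gn_c}\mu . \tag{19}
$$

The Appendix shows that $n_c>0$ for red speckle and Gaussian disorder of any strength, and for blue speckle with a sufficiently long correlation length $l_c$. For a periodic lattice, $n_c=0$. For red speckle, $gn_c\to V_0$ as $l_c\to\infty$. The shifts are then linear in $V_0$ and positive, although the first-order shifts of Ref. [2] average to zero.

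### B. Elongated condensate

Now take $d=3$ and $V=V(z)$, in a cylindrical trap with $\alpha=\omega_z/\omega_\perp\le1$, as in Ref. [2]. The clean dipole mode is $F=Z$. The low quadrupole mode is $F=Z^2+c_1r_\perp^2+c_2\mu$, where $r_\perp$ is the radial part of $X$ and $c_1$ is bounded uniformly in $\alpha$. Its frequency tends to $\sqrt{5/2}\,\omega_z$ as $\alpha\to0$ [14]. Let $\omega_0$ denote the clean frequency of either mode.

**Theorem 3.** *Assume (A), (B) and $V_0>0$, and put $\Lambda=(V_0/\mu)^2\ln\mu$. As $\mu\to\infty$ at fixed $\alpha$,*

$$
\left|\frac{C(t)}{C(0)}-\cos\left[\omega_0(1-\gamma\Lambda)t\right]\right|\le(1+t^2)\left(C\alpha^2+o(1)\right)\Lambda,\qquad\gamma_D=\frac{15}8,\quad\gamma_Q=\frac{35}8, \tag{20}
$$

*where $C$ does not depend on $\alpha$.*

*Proof.* Set $\omega_z=1$, and let $\theta=F/\sqrt\mu$ for the dipole and $\theta=F/\mu$ for the quadrupole. Then $\|\theta\|^2\asymp\alpha^2\mu^{3/2}$. The clean mode equation is the polynomial identity $DU\cdot D\theta-\omega_0^2\theta=\nu D^2\theta$, where $D^2$ is the Laplacian in $X$. With Eq. (3), it gives

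$$
\mathfrak a(\theta,v)-\omega_0^2(\theta,v)=\int(\kappa\nu-\bar n)(D^2\theta)\,v-\int(\bar n-\rho_z)\,\theta_Zv_Z . \tag{21}
$$

Take $v=\theta$. By Eq. (17), the first term is $o(\Lambda)\|\theta\|^2$. The second gives

$$
\frac{\bar\omega^2}{\omega_0^2}-1=-V_0^2\,\frac{\int_{\nu>1}\theta_Z^2/\nu}{\int_{\nu>0}\nu|D\theta|^2}+o(\Lambda).
$$

Transverse gradients change the denominator by a factor $1+O(\alpha^2)$. Rescaling the cloud to the unit ball gives

$$
-\frac{\Lambda/2}{1/3-1/5}=-\frac{15}4\Lambda,\qquad-\frac{\Lambda/2}{1/5-1/7}=-\frac{35}4\Lambda
$$

for the dipole and quadrupole respectively.

We turn to the residual. The first term of Eq. (21) contributes $O(\mu^{-3})$ to $\mathcal R$, because $D^2\theta=O(\mu^{-1})$ and $\bar n^2/\kappa\le\mathbb En_\nu^2$.

Choose $\nu_1$ with $\rho_z(\nu_1)>0$. Let $b(\nu)$ be $\bar n$ times a smooth cutoff that equals one below $\nu_1$ and zero above $\nu_1+1$. The function $(\bar n-\rho_z-b)^2/\rho_z$ equals $\rho_z$ below $\nu_1$, is bounded, and is $O(\nu^{-3})$ at infinity. The corresponding part of Eq. (21) contributes $O(\mu^{-2})$.

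The remaining term, $\int b\theta_Zv_Z$, includes the shell where $\rho_z$ may vanish. We control it with the transverse stiffness. The vector field

$$
T=\partial_Z-(\alpha^2Z/r_\perp)\,\partial_{r_\perp}
$$

is divergence free off the axis and satisfies $T\nu=0$. Let $\zeta(r_\perp)$ rise smoothly from zero to one on $[1,2]$. Integration by parts gives

$$
\int b\theta_Zv_Z=\int b\zeta\theta_Z\frac{\alpha^2Z}{r_\perp}\,\partial_{r_\perp}v-\int v\left[b\,T(\zeta\theta_Z)+(1-\zeta)\,\partial_Z(b\theta_Z)\right].
$$

The bracket equals $b\theta_{ZZ}$ plus a term bounded by $C(|b|+|b'|)|Z\theta_Z|$ and supported in $r_\perp\le2$. Its square divided by $\kappa$ integrates to $O(\mu^{-1/2})$, so it contributes $O(\mu^{-2})$.

Since $\rho_\perp=\bar n\ge b$, the first integral contributes at most

$$
\frac{\alpha^4}{\|\theta\|^2}\int_{r_\perp>1}\frac{b\,(Z\theta_Z)^2}{r_\perp^2}\,dX\le\left(C\alpha^2+o(1)\right)\frac{\ln\mu}{\mu^2}.
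$$

Lemma 5 now gives Eq. (20). ∎

## V. Discussion and conclusions

When the cloud covers many grains, its collective response is the same for almost all realizations, at any disorder strength. At large $\mu$ the dipole and quadrupole shifts are locked together. Their relative values are positive and in the ratio $3:5$ in a waveguide with $n_c>0$. They are negative and in the ratio $3:7$ in a strongly elongated three-dimensional cloud.

In the waveguide, both the frequency shift and the frozen fraction $p_k$ measure the critical density of the mean-field superfluid–insulator transition. They do so while the center of the cloud is deep in the superfluid phase. At order $1/\mu$, both vanish for a periodic lattice.

These results concern linearized Gross–Pitaevskii theory at zero temperature, with $\varepsilon\to0$ taken before $\mu\to\infty$. We have not obtained a rate of convergence in $\varepsilon$. The clouds of Refs. [1,2] cover only a few grains, so their sample-to-sample scatter does not conflict with our theorems. Equations (18) and (20) determine the phase drift over any fixed number of periods. They leave open whether the modes are damped at much longer times.

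## Appendix: Random potentials

**1. Assumptions (A) and (B).** The speckle potentials are $\pm V_0(|\mathcal E(z/l_c)|^2-1)$, where $\mathcal E$ is a normalized complex Gaussian field with a flat, band-limited spectrum. The Gaussian potential is $V_0\mathcal E(z/l_c)$, with $\mathcal E$ real and Gaussian correlated. These fields are smooth and have decaying covariance, so (A) holds.

Their spectral densities are bounded. The covariance operator $\Gamma_L$ on $[0,L]$ therefore has bounded norm and trace $O(L)$. The Gaussian determinant formula gives $\mathbb E\exp(\tau\int_0^L|\mathcal E|^2)\le e^{2\tau\operatorname{Tr}\Gamma_L}$ for small $\tau$, which implies (B). Bounded lattices satisfy (B) trivially.

**2. Proof of Lemma 4.** If the derivative of a stationary field is bounded on one side by an integrable field, then that derivative has mean zero, by the ergodic theorem.

Put $y=\psi'/\psi$ and $Y=n-\nu+V=\frac12(y'+y^2)$. Apply this fact to $y$ and to $\psi\psi'$. With $\delta n=n-\bar n$,

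$$
\bar n-\nu=\tfrac12\mathbb Ey^2\ge0,\qquad\bar n(\bar n-\nu)+\mathbb E[\delta n(\delta n+V)]=-\tfrac12\mathbb E\psi'^2\le0 . \tag{22}
$$

Hence $\mathbb E\,\delta n^2\le V_0^2$, and $\mathbb Ey^2\to0$ as $\nu\to\infty$.

For $u\in\mathcal S$, we have $\mathbb E[Yu]=\frac12\mathbb E[y^2u-yu']\to0$. Thus $\delta n\to-V$ weakly in $L^2$, and the norm bound makes the convergence strong. Equation (22) now gives $\bar n-\nu=o(1/\nu)$.

Insert $u=1/\bar n+V_1/\bar n^2$ in Eq. (2), with $V_1\in\mathcal S$. This gives $\limsup\bar n^2(1-\kappa)\le\mathbb E(V_1-V)^2$, which can be made arbitrarily small.

For $\rho_z$ we must control small densities. Let $h=\frac12\ln(\nu/2n)$. Where $h>0$, the ground-state equation gives $h''\ge h'^2+\nu-2V$.

Suppose $h(0)>0$, and let $(a,b)$ be the maximal interval about the origin on which $h>0$. It is finite because $\bar n\ge\nu$. Since $h'(a)\ge0\ge h'(b)$, we have $\int_a^bh'^2\le\int_a^b(2V-\nu)$. With $q=\sqrt{\nu/2}$ and $\nu\ge4c$,

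$$
2h(0)\le\int_a^b|h'|\le\int_a^b\frac{h'^2+q^2}{2q}\le\frac\Sigma q,\qquad\Sigma=\sup_{a'\le0\le b'}\int_{a'}^{b'}(V_+-c)\,dz .
$$

For a large fixed $c$, assumption (B) and a union bound over integer endpoints show that $\Sigma$ has an exponential tail. Since $\nu/2n\le e^{\Sigma/q}$,

$$
\mathbb E\left[n^{-1};\,n<\nu/4\right]=O\big(e^{-c'\sqrt\nu}\big).
$$

On the complementary event, $\nu/n$ is bounded and tends to one in probability. Therefore $\nu\,\mathbb E[\delta n^2/n]\to V_0^2$. The identity $\bar n^2/\rho_z-\bar n=\mathbb E[\delta n^2/n]$ completes the proof. ∎

**3. Critical density.** We use the rare-barrier mechanism of Ref. [9]. Suppose $V\ge V_*$ on $[-L,L]$ with probability at least $c\,e^{-2\beta L/l_c}$ for all large $L$.

On this event, for $E_0<\nu<V_*$, we have $\psi''\ge q^2\psi+2\psi^3$ with $q^2=2(V_*-\nu)$. Comparison with the supersolution $(L-z)^{-1}+(L+z)^{-1}$ gives $\psi(\pm(L-1))\le2$. Consequently $\psi(0)\le2/\cosh[q(L-1)]$. Letting $L\to\infty$ shows that $\mathbb E[1/n]=\infty$ whenever $q>\beta/l_c$. Hence

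$$
\nu_c\ge V_*-\beta^2/2l_c^2 . \tag{23}
$$

The Gaussian correlation inequality [15] states that $\mathbb P(K\cap K')\ge\mathbb P(K)\,\mathbb P(K')$ for closed symmetric convex sets under a centered Gaussian measure. Apply it on consecutive intervals of length $l_c$. For each $a>0$, the event that $|\mathcal E|\le a$ on $[-L,L]$ then has the required probability, with some $\beta=\beta(a)$.

*Red speckle and Gaussian disorder.* We may take $V_*=V_0(1-a^2)$ and $V_*=-V_0a$ respectively. Both potentials contain arbitrarily deep wells of fixed width, so $E_0=-\infty$. Equation (23) therefore gives $n_c>0$.

*Smooth red speckle.* Since $V\le V_0$, comparison gives $n_\nu\ge\nu-V_0$, and so $\nu_c\le V_0$. Equation (23) with small $a$ shows that $\nu_c\to V_0$ as $l_c\to\infty$. By Eq. (22), $\nu_c\le n_c\le\bar n(V_0)$.

To bound $\bar n(V_0)$, use Eq. (6) with $\phi=e^{-\delta|z|}$:

$$
\int\phi^2n_{V_0}^2\le\int\phi^2\left(V_0-V+\delta^2/2\right)^2 .
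$$

Apply the Cauchy–Schwarz inequality, take expectations, and let $l_c\to\infty$. This gives $\limsup\bar n(V_0)\le V_0+\delta^2/2$ for every $\delta>0$. Thus $n_c\to V_0$.

*Blue speckle.* Here $E_0=-V_0$. Translate the event $|\mathcal E|\le1$ by the function $4\sin(\pi z/2L)/(\pi z/2L)$, which exceeds 2 on $[-L,L]$. For large $L$ this function lies within the spectral band, and its squared Cameron–Martin norm is $O(L/l_c)$. By the Cameron–Martin formula and symmetry, the translation reduces the probability by at most a factor $e^{O(L/l_c)}$. Equation (23) then holds with $V_*=0$, so $n_c>0$ when $V_0l_c^2$ is large.

*Periodic lattice.* For every $\nu>E_0$, the density is periodic and positive, so $\rho>0$. Hence $\nu_c=E_0$ and $n_c=0$.
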